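\documentclass[12pt]{article}
\usepackage[margin=1in]{geometry}
\usepackage{amsmath,amssymb,amsthm}
\newtheorem{theorem}{Theorem}
\newtheorem{lemma}{Lemma}
\newtheorem{proposition}{Proposition}
\newtheorem{conjecture}{Conjecture}
\theoremstyle{definition}
\newtheorem{definition}{Definition}
\newcommand{\F}{\mathbb F}
\newcommand{\cL}{\mathcal L}
\newcommand{\CL}{C_{\mathcal L}}
\newcommand{\Cl}{\mathrm{Cl}}
\newcommand{\Ex}{\mathbb E}
\DeclareMathOperator{\dv}{div}
\DeclareMathOperator{\supp}{supp}
\DeclareMathOperator{\ord}{ord}
\DeclareMathOperator{\Res}{Res}

\title{Covering Radius and Deep Holes\\ of Algebraic Geometry Codes}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
For an algebraic geometry code of genus $g$, the standard upper and lower bounds on the covering radius differ by $g$. We determine the covering radius and all deep holes for curves over $\F_q$ of genus up to a constant multiple of $\sqrt q/(\log q)^6$. Let $q$ be large, and let $\CL(D,G)$ have length $n\ge(\frac12+\delta)q$ and dimension $k$, with $\deg G$ and $n-\deg G$ at least $(g+2)(\log q)^6$. We prove that the covering radius is $n-k-g$ if $D$ omits a rational point, and $n-k-g-1$ otherwise. For elliptic curves, our classification proves the deep hole conjecture of Zhang and Wan in all but $O((\log q)^6)$ dimensions. More generally, we describe the words at each of the largest error distances, and we count their cosets in terms of the zeta function of the curve. The formula for the covering radius fails for some curves of genus $\sqrt q$, and for some elliptic codes of length about $q/2$.
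\end{abstract}

\section{Introduction}

Let $C\subseteq\F_q^n$ be a linear code of dimension $k$. The \emph{error distance} $d(u,C)$ of a word $u$ is its Hamming distance from a nearest codeword. The largest error distance is the \emph{covering radius} $\rho(C)$, and a word at that distance is a \emph{deep hole}. Two general bounds are available \cite[Section 11.1]{HP}. Every word can be matched on an information set, so $\rho(C)\le n-k$. Also, $\rho(C)$ is at least the minimum distance of any linear code that properly contains $C$.

For Reed--Solomon codes with evaluation set in $\F_q$ these bounds agree, and research has centred on the deep holes. Cheng and Murray \cite{CM} conjectured that the deep holes of the full-length code are the words with interpolating polynomial of degree $k$. Apart from exceptional dimensions in characteristic two, this is now a theorem. After the partial results of \cite{LW,ZCL,Kai}, it was proved for $q>19683$ by Chen and Huang \cite{CH} and for all $q$ by Fang \cite{Fang}. Projective Reed--Solomon codes are studied in \cite{ZWK,CH,Fan}.

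Fang, Xu and Zhu \cite{FXZ} posed the same problem for twisted Reed--Solomon codes and solved it for $k$ above roughly $3q/4$; see also \cite{GWZ}. The parity-check columns of their full-length code lie on a rational curve with one cusp, so it can be viewed as a degenerate code of genus one. This leads to the problem for curves of positive genus.

\begin{definition}
Let $X$ be a smooth, projective, geometrically irreducible curve of genus $g$ over $\F_q$. Let $D=P_1+\dots+P_n$ be a sum of distinct rational points, and let $G$ be a divisor of degree $m$ whose support is disjoint from $D$. The associated algebraic geometry code is
\[
\CL(D,G)=\{(f(P_1),\dots,f(P_n)):f\in\cL(G)\}.
\]
\end{definition}

Throughout, $C=\CL(D,G)$ and $2g-1\le m<n-1$, so that $k=m+1-g$. The covering radius of these codes was studied by Janwa \cite{Jan}. If $D$ omits a rational point $P$, the two general bounds, with the supercode $\CL(D,G+P)$, give
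\begin{equation}\label{gap}
n-k-g\le\rho(C)\le n-k.
\end{equation}
Thus in positive genus the covering radius itself is in question. Equality on the left means that \emph{every} word agrees with a codeword in $k+g$ positions, which is $g$ more than interpolation provides. Zhang and Wan \cite{ZW} proved this for long elliptic codes, in cases where the MDS conjecture was known. They also conjectured that their construction of deep holes is complete. We paraphrase the basic case.

\begin{conjecture}[\cite{ZW}]\label{zw}
Let $X$ be an elliptic curve with many rational points, let $O$ be one of them, and let $D$ be the sum of the others. Except for extreme values of $k$, the deep holes of $\CL(D,kO)$ are the words of $\CL(D,(k+1)O)\setminus\CL(D,kO)$.
\end{conjecture}

\subsection{Our Results}

Our first theorem determines the covering radius and the deep holes. Logarithms are natural.

\begin{theorem}\label{main}
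For every $\delta>0$ there is a constant $q_0(\delta)$ with the following property. Suppose that $q\ge q_0(\delta)$, that $n\ge(\frac12+\delta)q$, and that
\[
(g+2)(\log q)^6\le\min\{m,\ n-m,\ n/\sqrt q\}.
\]
\begin{description}
\item[(i)] If $D$ omits a rational point, then $\rho(C)=n-k-g$. The deep holes are exactly the words of $\CL(D,G+P)\setminus C$, where $P$ runs over the omitted rational points.
\item[(ii)] If $D$ contains every rational point, then $\rho(C)=n-k-g-1$. The deep holes are exactly the following words:
\begin{itemize}
\item those in $\CL(D,G+Q)\setminus C$ for a place $Q$ of degree two;
\item those whose restriction to $D-P$ lies in $\CL(D-P,G+P)\setminus\CL(D-P,G)$ for a point $P$ of $D$.
\end{itemize}
\end{description}
\end{theorem}

In particular, for large $q$, Conjecture \ref{zw} holds for every elliptic curve when $3(\log q)^6\le k\le n-3(\log q)^6$. We know of no earlier result of this kind for general curves of genus $g\ge2$. For $g=0$ the theorem concerns Reed--Solomon codes, and we make no claim of novelty there.

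Theorem \ref{main} follows from a formula for the error distance in terms of the following invariant.

\begin{definition}\label{locator}
For an effective divisor $E$, let $D_E$ be the sum of the points of $D$ that lie in $\supp E$. We call $E$ a \emph{locator} of $u\in\F_q^n$ if some $f\in\cL(G+E-D_E)$ satisfies $f(P_i)=u_i$ for all $P_i\notin\supp E$. The \emph{rank} of $u$ is the least degree of a locator of $u$.
\end{definition}

A divisor $E\le D$ is a locator when $u$ agrees with a codeword outside $E$. So $d(u,C)$ is the least degree of a locator $E\le D$. A divisor $E$ disjoint from $D$ is a locator when $u\in\CL(D,G+E)$. Let $Z(z)=\sum_{E\ge0}z^{\deg E}$ be the zeta function of $X$.

\begin{theorem}\label{dist}
Suppose that $q\ge q_0(\delta)$, that $n\ge(\frac12+\delta)q$, and that $J$ is a positive integer with
\begin{equation}\label{H}
(g+J)(\log q)^6\le\min\{m,\ n-m,\ n/\sqrt q\}.
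\end{equation}
\begin{description}
\item[(i)] A word $u$ of rank $e\le J$ has a unique locator $E$ of degree $e$, and
\[
d(u,C)=\begin{cases}e&\text{if }E\le D,\\ n-m-e&\text{otherwise.}\end{cases}
\]
\item[(ii)] A word $u$ of rank greater than $J$ has $d(u,C)<n-m-J$.
\item[(iii)] For $1\le e\le J$, the number of cosets of $C$ of minimum weight $n-m-e$ is
\[
[z^e]\,\frac{Z(qz)}{Z(z)}-\binom ne(q-1)^e.
\]
\end{description}
\end{theorem}

The constant $\frac12$ cannot be lowered, and the bound on the genus is best possible up to the logarithmic factor (Section \ref{limits}).

The proof treats words of small and large rank separately. For small rank, the problem is to represent a given ray class by distinct points of $D$. Here we use Weil's bound, following Cheng and Wan \cite{CW} and Li and Wan \cite{LW}; see \cite{LWZ} for the elliptic case. For large rank, we first lower the redundancy by deleting coordinates, as in \cite{SR,Kai,FXZ}. The main step is then to write the resulting exponential sum in terms of bilinear forms on pairs of Riemann--Roch spaces. Large rank is exactly what makes these forms nondegenerate. In both cases we pass to a small random subset of $D$, in the spirit of \cite{AR}, and this allows $k$ to be as small as a power of $\log q$. The description of syndromes by divisors is the secant-space viewpoint used in \cite{Joh}.

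Section \ref{prelim} collects facts on Riemann--Roch spaces and character sums. Section \ref{standard} gives lower bounds on the error distance for any evaluation set. Section \ref{complete} proves the matching upper bounds and the main theorems. Section \ref{concl} discusses the remaining cases, and the appendix proves a sampling lemma.

\section{Preliminaries}\label{prelim}

We use the following notation.
\begin{itemize}
\item Divisors, functions and differentials are defined over $\F_q$. The coefficient of a place $P$ in a divisor $A$ is $A_P$, and $\cL(A)=\{f:\dv f+A\ge0\}\cup\{0\}$.
\item A finite set of rational points is identified with the sum of its elements.
\item $h$ is the class number of $X$. It is also the number of divisor classes of any given degree.
\item $\psi$ is a fixed nontrivial additive character of $\F_q$, and $\|\cdot\|$ is the $\ell^2$-norm.
\end{itemize}

\subsection{Riemann--Roch Spaces}

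The following facts are in \cite[Chapters 1, 2 and 5]{Sti}.

\begin{proposition}\label{facts}
\begin{description}
\item[(i)] If $\deg A\ge0$, then $\dim\cL(A)\le\deg A+1$. If $\deg A\ge2g-1$, then $\dim\cL(A)=\deg A+1-g$.
\item[(ii)] There is a differential $\omega_0$ with a simple pole of residue $1$ at each point of $D$. For any such differential, $\CL(D,G)^\perp=\CL(D,D-G+\dv\omega_0)$. This holds for $G$ of any degree.
\item[(iii)] We have $|X(\F_q)|\le q+1+2g\sqrt q$ and $h\le(1+\sqrt q)^{2g}$. In particular, $h\le q^{2g}$ for $q\ge3$.
\end{description}
\end{proposition}

Let $s$ be a linear functional on $\cL(A)$. An effective divisor $E$ is a \emph{locator} of $s$ if $s$ vanishes on $\cL(A-E)$. The \emph{rank} of $s$ is the least degree of a locator.

\begin{lemma}\label{gcd}
If $E_1,E_2$ are locators of $s$ and $\deg E_1+\deg E_2\le\deg A-2g+1$, then $\gcd(E_1,E_2)$ is a locator of $s$. In particular, if $s$ has rank $e$ and $2e\le\deg A-2g+1$, then $s$ has only one locator of degree $e$.
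\end{lemma}

\begin{proof}
The spaces $\cL(A-E_1)$ and $\cL(A-E_2)$ lie in $\cL(A-\gcd(E_1,E_2))$, and their intersection is $\cL(A-\operatorname{lcm}(E_1,E_2))$. All four divisors have degree at least $2g-1$. Counting dimensions by Proposition \ref{facts}(i) shows that the two spaces span $\cL(A-\gcd(E_1,E_2))$.
\end{proof}

\begin{lemma}\label{greedy}
Suppose that $s$ has rank at least $w$ and that $\deg A\ge2w+2g-1$. For all but at most $w$ rational points $P$, the restriction of $s$ to $\cL(A-P)$ has rank at least $w$.
\end{lemma}

\begin{proof}
If the restriction has a locator $E'$ of degree less than $w$, then $P+E'$ is a locator of $s$ of degree at most $w$. So $s$ has rank exactly $w$, and $P$ lies in the support of its unique locator of degree $w$.
\end{proof}

\subsection{Character Sums}

Let $E$ be a nonzero effective divisor. The ray class group $\Cl_E$ is the group of divisors prime to $E$, modulo the divisors of functions $\varphi\equiv1\pmod E$. Its degree-zero subgroup $\Cl_E^0$ has order at most $hq^{\deg E}$. We extend each character $\chi$ of $\Cl_E^0$ to a character of $\Cl_E$ that is trivial on a chosen class of degree one. We put $\chi(P)=0$ for $P\in\supp E$.

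\begin{proposition}[Weil; see {\cite[Chapter 9]{Ros}}]\label{weil}
If $\chi$ is nontrivial on $\Cl_E^0$, then
\[
\Big|\sum_{P\in X(\F_q)}\chi(P)\Big|\le(2g-2+\deg E)\sqrt q.
\]
\end{proposition}

The next inequality is classical.

\begin{lemma}\label{bilinear}
Let $\langle\ ,\ \rangle:V_1\times V_2\to\F_q$ be a bilinear form on finite vector spaces, with $\langle v_1,\cdot\rangle\ne0$ for every $v_1\ne0$. For any functions $\mu_i:V_i\to\mathbb C$,
\[
\Big|\sum_{v_1,v_2}\mu_1(v_1)\mu_2(v_2)\psi(\langle v_1,v_2\rangle)\Big|\le\|\mu_1\|\,\|\mu_2\|\,|V_2|^{1/2}.
\]
\end{lemma}

\begin{proof}
The rows of the matrix $(\psi(\langle v_1,v_2\rangle))$ are distinct characters of $V_2$. Hence they are orthogonal, and each has norm $|V_2|^{1/2}$.
\end{proof}

The last lemma transfers cancellation from a set to a small random sample. It is proved in Appendix \ref{app}.

\begin{lemma}\label{sample}
Let $\Omega$ be a finite set, let $F:\Omega^t\to\mathbb C$ be symmetric with $|F|\le M$, and let $0<\eta<1$. Suppose that, whenever at most $\eta t$ arguments are given arbitrary fixed values, the mean of $F$ over the other arguments has absolute value at most $\beta$. Let $x_1,\dots,x_N$ be independent uniform elements of $\Omega$, and put
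\[
U=\binom Nt^{-1}\sum_{i_1<\dots<i_t}F(x_{i_1},\dots,x_{i_t}).
\]
If $\ell$ is a positive integer and $N\ge60\ell t/\eta$, then
\[
\big(\Ex|U|^{2\ell}\big)^{1/(2\ell)}\le\beta+M\exp(-\eta t/2).
\]
\end{lemma}

\section{Syndromes and Standard Deep Holes of $\CL(D,G)$}\label{standard}

In this section $q$ and $D$ are arbitrary. Fix $\omega_0$ as in Proposition \ref{facts}(ii) and put
\[
A_0=D-G+\dv\omega_0,\qquad\deg A_0=n-m+2g-2.
\]
The support of $A_0$ is disjoint from $D$. The \emph{syndrome} of a word $u$ is the functional $s_u(f)=\sum_iu_if(P_i)$ on $\cL(A_0)$.

\begin{proposition}\label{syn}
The map $u\mapsto s_u$ identifies $\F_q^n/C$ with the dual space of $\cL(A_0)$. The locators of $u$ are the locators of $s_u$.
\end{proposition}

\begin{proof}
Since $\deg A_0<n$, evaluation identifies $\cL(A_0)$ with $C^\perp$. This gives the first statement. Functions in $\cL(A_0-E)$ vanish on $D_E$. So $E$ is a locator of $s_u$ if and only if the restriction of $u$ to $D-D_E$ is orthogonal to $\CL(D-D_E,A_0-E)$. By Proposition \ref{facts}(ii), the dual of that code is $\CL(D-D_E,G+E-D_E)$.
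\end{proof}

Words of small rank are either very near to $C$ or very far from it. The far ones of least rank are the standard deep holes listed in Theorem \ref{main}.

\begin{theorem}\label{lower}
Let $u$ have rank $e$, with $2e<n-m$. Then $u$ has a unique locator $E$ of degree $e$. If $E\le D$, then $d(u,C)=e$. Otherwise $d(u,C)\ge n-m-e$.
\end{theorem}

\begin{proof}
Note that $\deg A_0-2g+1=n-m-1$, so uniqueness follows from Lemma \ref{gcd}. The error distance is at least the rank, which settles the case $E\le D$. Suppose that $R\le D$ is a locator of degree less than $n-m-e$. Then $\gcd(E,R)$ is a locator by Lemma \ref{gcd}. The minimality of $e$ forces $E\le R\le D$.
\end{proof}

The next proposition shows how the lower bound can be attained.

\begin{proposition}\label{ray}
In Theorem \ref{lower}, suppose that $e\ge1$. There is a class $c_u\in\Cl_E$ of degree $n-m-e$ such that every effective divisor in $c_u$ is a locator of $u$.
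\end{proposition}

\begin{proof}
Write $A=A_0$, and let $\mathfrak m_P$ be the maximal ideal at $P$. The functional $s_u$ factors through
\[
\cL(A)/\cL(A-E)\cong\bigoplus_{P\in\supp E}\mathfrak m_P^{-A_P}/\mathfrak m_P^{E_P-A_P}.
\]
The local residue pairings are perfect. By weak approximation there is therefore a differential $\omega$, with $\ord_P\omega\ge A_P-E_P$ on $\supp E$, such that
\[
s_u(f)=\sum_{P\in\supp E}\Res_P(f\omega)\qquad(f\in\cL(A)).
\]
Here residues include the trace to $\F_q$. If $\ord_P\omega>A_P-E_P$ for some $P\in\supp E$, then $E-P$ is a locator, which is impossible. Hence $R_0=A-E-\dv\omega$ is prime to $E$. It has degree $n-m-e$, and we let $c_u$ be its class.

Let $R=R_0-\dv\varphi$ be effective, with $\varphi\equiv1\pmod E$, and let $f\in\cL(A-R)$. Since $\dv(\varphi\omega)=A-E-R$, the differential $f\varphi\omega$ has no poles outside $\supp E$. Also, $(\varphi-1)f\omega$ is regular on $\supp E$. So $s_u(f)$ is the sum of all residues of $f\varphi\omega$, which is zero.
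\end{proof}

\section{Completeness of the Deep Holes of $\CL(D,G)$}\label{complete}

In Sections \ref{param}--\ref{proofs} we assume \eqref{H}, and we take $q$ sufficiently large. The required size is absolute in Section \ref{large} and depends only on $\delta$ afterwards.

\subsection{Parameters}\label{param}

Put
\begin{gather*}
\lambda=\log q,\qquad b=g+J,\qquad a=2g+J-1,\\
T=2\lceil8b\lambda^2\rceil,\qquad w=T/2-g,\qquad N=\lceil b\lambda^{11/2}\rceil.
\end{gather*}
The number $w$ will separate small rank from large rank. Note that $J<w$, that $a+1\le2b$, and that $16b\lambda^2\le T\le17b\lambda^2$. By \eqref{H} and Proposition \ref{facts}(iii), we have $b\lambda^6\le\sqrt q+1+2g$. Consequently
\begin{equation}\label{sizes}
b\lambda^6\le2\sqrt q,\qquad T/n\le\lambda^{-3}q^{-1/2},\qquad N\le m.
\end{equation}

Let $x_1,\dots,x_N$ be independent uniform points of $D$. The probability that two of them coincide is at most
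\begin{equation}\label{distinct}
\frac{N^2}{2n}\le\frac{2(b\lambda^6)^2}{\lambda n}\le\frac4\lambda,
\end{equation}
since $b\lambda^6$ is at most $2\sqrt q$ and also at most $n/\sqrt q$.

\subsection{Words of Large Rank}\label{large}

Let $A$ be a divisor of degree $T+a$, and let $s$ be a functional on $\cL(A)$ of rank at least $w$. For a sum $R$ of $T$ points of $D$, not necessarily distinct, define
\[
F(R)=\sum_{0\ne f\in\cL(A-R)}\psi(s(f)).
\]
Then $|F(R)|\le q^{a+1}$, and
\begin{equation}\label{detect}
F(R)=-1\quad\text{unless $R$ is a locator of $s$.}
\end{equation}

\begin{lemma}\label{mean}
Let $B$ be a sum of $i\le T/\lambda$ points of $D$, and let $R'$ be a sum of $T-i$ independent uniform points of $D$. Then $|\Ex F(B+R')|\le\exp(-T)$.
\end{lemma}

\begin{proof}
Write $R'=R_1+R_2$, where $R_1$ and $R_2$ are independent sums of
\[
t_1=w-i-1\qquad\text{and}\qquad t_2=T/2+g+1
\]
random points. We bound the contribution of each of the $h$ divisor classes of degree $t_1$ in which $R_1$ can lie.

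Fix a divisor $A_1$ in such a class, and put $A_2=A-B-A_1$. Then $\deg A_2=t_2+a\le T$. For each value of $R_1$ in the class, choose $f_{R_1}\in\cL(A_1)$ with $A_1+\dv f_{R_1}=R_1$. Then
\[
\cL(A-B-R_1-R_2)=f_{R_1}\,\cL(A_2-R_2).
\]
The contribution of the class is therefore
\begin{equation}\label{contrib}
\sum_{f_1\in\cL(A_1)}\ \sum_{f_2\in\cL(A_2)}\mu_1(f_1)\mu_2(f_2)\psi(s(f_1f_2)).
\end{equation}
Here $\mu_1(f_{R_1})$ is the probability of the value $R_1$, and $\mu_1$ vanishes elsewhere. For $f_2\ne0$, $\mu_2(f_2)$ is the probability that $R_2\le A_2+\dv f_2$, and $\mu_2(0)=0$.

An effective divisor of degree at most $T$ contains at most $T$ points of $D$. Hence $\max\mu_j\le(T/n)^{t_j}$ for $j=1,2$. Moreover $\sum\mu_1\le1$, and $\sum\mu_2\le\Ex|\cL(A_2-R_2)|\le q^{a+1}$. Thus
\[
\|\mu_1\|^2\|\mu_2\|^2\le(T/n)^{T-i}q^{a+1}.
\]

The form $s(f_1f_2)$ satisfies the hypothesis of Lemma \ref{bilinear}. Indeed, suppose that $f_1\ne0$ and that $s$ vanishes on
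\[
f_1\cL(A_2)=\cL\big(A-B-(A_1+\dv f_1)\big).
\]
Then $B+(A_1+\dv f_1)$ is a locator of $s$ of degree $i+t_1=w-1$, a contradiction.

Apply Lemma \ref{bilinear} to \eqref{contrib}, with $|\cL(A_2)|\le q^{t_2+a+1}$, and sum over the classes. Using \eqref{sizes} and $h\le q^{2g}$, we obtain
\[
|\Ex F(B+R')|^2\le h^2(T/n)^{T-i}q^{t_2+2a+2}\le q^{9g+2J+1+i/2}\lambda^{-3(T-i)}.
\]
The power of $q$ is at most $\exp(9b\lambda+T/2)\le\exp(T)$. The power of $\lambda$ is at most $\exp(-3T)$.
\end{proof}

We now find one small set of points that works for every $A$ and $s$.

\begin{proposition}\label{universal}
There is a set $S$ of $N$ points of $D$ with the following property. For every divisor $A$ of degree $T+a$, every functional on $\cL(A)$ of rank at least $w$ has a locator consisting of $T$ distinct points of $S$.
\end{proposition}

\begin{proof}
Linearly equivalent divisors $A$ give the same assertion. So there are at most $hq^{T+a+1}\le q^{2T}$ pairs $(A,s)$ to consider. For each pair, apply Lemma \ref{sample} to $F$ with
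\[
t=T,\qquad\eta=1/\lambda,\qquad\ell=\lceil6\lambda^2\rceil,\qquad\beta=\exp(-T),\qquad M=q^{a+1}.
\]
Its hypotheses hold by Lemma \ref{mean}, and because $60\ell T\lambda=O(b\lambda^5)$. Since $M\le\exp(2b\lambda)\le\exp(T/(8\lambda))$, we get
\[
\big(\Ex|U|^{2\ell}\big)^{1/(2\ell)}\le\exp(-T)+\exp\Big(-\frac{3T}{8\lambda}\Big)\le\exp\Big(-\frac T{4\lambda}\Big).
\]
By Markov's inequality, $|U|\ge1$ with probability at most $\exp(-\ell T/(2\lambda))\le q^{-3T}$.

By this and \eqref{distinct}, some sample $S=\{x_1,\dots,x_N\}$ consists of distinct points and has $|U|<1$ for every pair $(A,s)$. So $F$ is not identically $-1$ on the $T$-subsets of $S$. By \eqref{detect}, one of them is a locator.
\end{proof}

\begin{theorem}\label{high}
Every word $u$ of rank at least $w$ has $d(u,C)\le n-m-J-1$.
\end{theorem}

\begin{proof}
Take $S$ from Proposition \ref{universal}. Starting from $A_0$, we subtract
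\[
\deg A_0-(T+a)=n-m-J-1-T\ge0
\]
distinct points of $D$ outside $S$, one at a time, and restrict $s_u$ at each step.

The current divisor always has degree at least $T+a\ge2w+2g-1$. The number of unused points outside $S$ is always at least $m-N+T\ge T>w$. By Lemma \ref{greedy}, each point can therefore be chosen so that the rank remains at least $w$.

Let $R'$ be the sum of the chosen points. The restriction of $s_u$ to $\cL(A_0-R')$ has a locator $R''$ consisting of $T$ distinct points of $S$. Then $R'+R''\le D$ is a locator of $u$ of degree $n-m-J-1$.
\end{proof}

\subsection{Words of Small Rank}

We now also assume $n\ge(\frac12+\delta)q$, where without loss of generality $\delta\le\frac14$. Put $t=\lceil b\lambda^4\rceil$.

\begin{proposition}\label{classes}
There is a set $S$ of $N$ points of $D$ with the following property. For every effective divisor $E$ with $1\le\deg E<w$, every class of degree $t$ in $\Cl_E$ contains a sum of $t$ distinct points of $S\setminus\supp E$.
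\end{proposition}

\begin{proof}
There are at most $hq^{e+1}$ effective divisors of degree $e$. So there are at most $q^T$ choices of $E$, and for each of them $|\Cl_E^0|\le q^T$.

Let $\chi$ be a nontrivial character of $\Cl_E^0$. By Propositions \ref{facts}(iii) and \ref{weil}, and by \eqref{sizes},
\[
\Big|\sum_{P\in D}\chi(P)\Big|\le|X(\F_q)|-n+(2g+T)\sqrt q\le q-n+O(q/\lambda^4)\le(1-2\delta)n.
\]
The last step uses $(q-n)/n\le1-4\delta/(1+2\delta)\le1-8\delta/3$.

Apply Lemma \ref{sample} to the function $(y_1,\dots,y_t)\mapsto\chi(y_1)\cdots\chi(y_t)$ on $D^t$, with $\eta=\frac12$, $\ell=1$, $M=1$ and $\beta=\exp(-\delta t)$. Call the resulting average $U_\chi$. Since $T\lambda\le17b\lambda^3$, we have
\[
\big(\Ex|U_\chi|^2\big)^{1/2}\le2\exp(-\delta t)\le q^{-4T}.
\]
Hence $|U_\chi|\ge q^{-2T}$ with probability at most $q^{-4T}$. By this and \eqref{distinct}, some sample $S$ consists of distinct points and has $|U_\chi|<q^{-2T}$ for all $E$ and all nontrivial $\chi$.

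Fix $E$ and a class $c$ of degree $t$. The proportion $\pi_0$ of $t$-subsets of $S$ that avoid $\supp E$ is at least $(1-t/(N-T))^T\ge2^{-T}$. By orthogonality, the proportion that avoid $\supp E$ and lie in $c$ is
\[
\frac1{|\Cl_E^0|}\Big(\pi_0+\sum_{\chi\ne1}\overline{\chi(c)}\,U_\chi\Big)\ge\frac{2^{-T}-q^{-T}}{|\Cl_E^0|}>0.\qedhere
\]
\end{proof}

\begin{theorem}\label{low}
Let $u$ have rank $e<w$, and let $E$ be its locator of degree $e$. If $E\not\le D$, then $d(u,C)=n-m-e$.
\end{theorem}

\begin{proof}
We have $e\ge1$ and $2e<T<n-m$. So Theorem \ref{lower} gives $d(u,C)\ge n-m-e$.

Take $S$ from Proposition \ref{classes}. At least $n-N-e\ge n-m-e$ points of $D$ lie outside $S\cup\supp E$. Let $R'$ be a sum of $n-m-e-t\ge0$ of them, all distinct. The class $c_u-[R']$ has degree $t$, so it contains a sum $R''$ of $t$ distinct points of $S\setminus\supp E$. By Proposition \ref{ray}, $R'+R''\le D$ is a locator of $u$ of degree $n-m-e$.
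\end{proof}

\subsection{Proofs of the Main Theorems}\label{proofs}

\begin{proof}[Proof of Theorem \ref{dist}]
Part (i) follows from Theorems \ref{lower} and \ref{low}, since $J<w$. If $u$ has rank $e$ with $J<e<w$, the same theorems give $d(u,C)\in\{e,n-m-e\}$. Both values are less than $n-m-J$. Theorem \ref{high} covers $e\ge w$, and (ii) follows.

For (iii), note that $J<n-m-J$. By (i) and (ii), the cosets of minimum weight $n-m-e$ are those of rank $e$ whose locator of degree $e$ is not $\le D$.

For $\deg E\le J$, let $\phi(E)$ be the number of cosets whose locator of least degree is $E$. Exactly $q^{\deg E}$ functionals on $\cL(A_0)$ vanish on $\cL(A_0-E)$. By Lemma \ref{gcd}, these are the functionals whose locator of least degree is $\le E$. Therefore
\[
\sum_{0\le E'\le E}\phi(E')=q^{\deg E}.
\]
Summing over $E$ gives
\[
Z(z)\sum_{\deg E\le J}\phi(E)z^{\deg E}\equiv Z(qz)\pmod{z^{J+1}}.
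\]
If $E\le D$, M\"obius inversion gives $\phi(E)=(q-1)^{\deg E}$. Removing these $\binom ne$ divisors proves (iii).
\end{proof}

\begin{proof}[Proof of Theorem \ref{main}]
Apply Theorem \ref{dist} with $J=2$, and recall that $n-m-1=n-k-g$. No word has error distance greater than $n-m-1$. The words at distance $n-m-1$ are the non-codewords that have a rational point $P$ outside $D$ as a locator. These form $\CL(D,G+P)\setminus C$, which is nonempty. This proves (i).

If $D$ contains every rational point, there are no such words. The words at distance $n-m-2$ are those of rank two whose locator of degree two is not $\le D$. This locator is a place $Q$ of degree two, or $2P$ for a point $P$ of $D$.

By Lemma \ref{gcd}, a word with locator $Q$ has rank two exactly when it is not a codeword. A word with locator $2P$ has rank two exactly when $P$ is not a locator. By Definition \ref{locator}, these are the two families in (ii). The second is nonempty, because $\phi(2P)=q^2-q$.
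\end{proof}

\subsection{Limits of the Hypotheses}\label{limits}

\begin{proposition}\label{obstruct}
Suppose that $D$ omits a rational point $P$. Suppose also that some character $\chi$ of the divisor class group is constant on $D$ and nontrivial in degree zero. Then for every $m$ with $2g-1\le m<n-1$, there is a divisor $G$ of degree $m$ with $\rho(\CL(D,G))>n-k-g$.
\end{proposition}

\begin{proof}
Choose a class of degree $m$ with $\chi(G+P)\ne\chi(P_1)^{m+1}$, and a representative $G$ disjoint from $D$. No nonzero function in $\cL(G+P)$ has $m+1$ zeros in $D$, since their sum would be equivalent to $G+P$. Hence every word of $\CL(D,G+P)\setminus C$ is at distance at least $n-m$ from $C$.
\end{proof}

\emph{The length.} Take an elliptic curve with an even number of rational points, and let $D$ be a subgroup of index two. Then $n=(\frac12+o(1))q$, and Proposition \ref{obstruct} applies. So the constant $\frac12$ in Theorem \ref{main} cannot be lowered.

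\emph{The genus.} Let $q=r^2$ be odd, let $c\in\F_r\setminus\{0,1\}$, and let $X$ be the smooth model of
\[
y^2=(x^{r+1}-1)(x^{r+1}-c).
\]
It has genus $\sqrt q$. Adjoining a square root of either factor gives the same unramified, geometrically irreducible double cover of $X$. For $x\in\F_q$, at least one factor lies in $\F_r^*$ and is therefore a nonzero square in $\F_q$. Both factors are monic of even degree. So every rational point of $X$ splits in the cover, and $X$ has $2q-2r$ such points. By class field theory, the cover defines a character as in Proposition \ref{obstruct}. Thus Theorem \ref{main}(i) fails in genus $\sqrt q$, even when $D$ omits only one rational point.

\emph{The redundancy.} If $\rho(C)\le n-m-1$, the syndrome space is covered by $\binom n{m+1}$ subspaces of codimension at least $g$. Hence $\binom n{m+1}\ge q^g$. For $n\le q^2$ this forces $n-m-1\ge g/2$, so $n-m$ must grow at least linearly with $g$.

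\section{Conclusion}\label{concl}

For large $q$ and genus up to a constant multiple of $\sqrt q/(\log q)^6$, we have determined the covering radius, the deep holes and the top of the coset weight distribution of $\CL(D,G)$. The result applies whenever $n\ge(\frac12+\delta)q$ and the dimension is not extreme. When $D$ omits a rational point, the lower bound in \eqref{gap} is the exact value.

The constant $q_0(\delta)$ is effective, but it is large, and we have not optimized it or the exponent $6$. The dimensions within about $(g+2)(\log q)^6$ of either end are not covered, so Conjecture \ref{zw} remains open there. Some restriction on the dimension is needed even for $g=0$, because hyperovals give extra deep holes in dimension two \cite{CH}. We expect that only the logarithmic factor is an artefact of the proof.

\begin{conjecture}
For every $\delta>0$ there is a constant $c(\delta)$ such that the conclusions of Theorem \ref{main} hold whenever $n\ge(\frac12+\delta)q$ and $\min\{m,n-m,n/\sqrt q\}\ge c(\delta)(g+1)$.
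\end{conjecture}

Hermitian codes and codes from asymptotically good towers lie beyond our range. Proposition \ref{obstruct} shows that any answer for curves of such large genus must take into account the subgroup of the class group generated by the rational points.

\appendix

\section{Proof of Lemma \ref{sample}}\label{app}

Let $I_1,\dots,I_{2\ell}$ be independent uniform $t$-subsets of $\{1,\dots,N\}$, independent of the $x_i$. Write $F(x_I)$ for the value of $F$ at $(x_i)_{i\in I}$. Then
\[
\Ex|U|^{2\ell}=\Ex\prod_{j=1}^{\ell}F(x_{I_j})\overline{F(x_{I_{\ell+j}})}.
\]
Call an index \emph{shared} if it lies in at least two of the sets. Call a set \emph{crowded} if it contains more than $\eta t$ shared indices.

Condition on the sets and on the $x_i$ with $i$ shared. The $2\ell$ factors are then independent. The mean of a factor has absolute value at most $M$ if its set is crowded, and at most $\beta$ otherwise. Hence
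\begin{equation}\label{expand}
\Ex|U|^{2\ell}\le\sum_{K\subseteq\{1,\dots,2\ell\}}\Pr(I_j\text{ is crowded for all }j\in K)\,M^{|K|}\beta^{2\ell-|K|}.
\end{equation}

Fix $K$ with $|K|=\kappa\ge1$. Draw the sets $I_j$ with $j\notin K$ first. Then draw the remaining sets one element at a time. Call one of these last $\kappa t$ draws a \emph{repeat} if its index has appeared earlier. Conditionally on the past, a draw is a repeat with probability at most $2\ell t/(N-t)\le4\ell t/N$.

Suppose that all sets indexed by $K$ are crowded. Then more than $\kappa\eta t$ of the draws are shared indices, and at least half of those draws are repeats. To see this, consider a shared index drawn $\nu$ times. If it lies in a set $I_j$ with $j\notin K$, all $\nu$ draws are repeats. Otherwise $\nu\ge2$, and $\nu-1\ge\nu/2$ of them are repeats.

So there are at least $y=\lceil\kappa\eta t/2\rceil$ repeats. The probability of this is at most
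\[
\binom{\kappa t}y\Big(\frac{4\ell t}N\Big)^y\le\Big(\frac{8\exp(1)\,\ell t}{\eta N}\Big)^y\le\exp(-y)\le\exp(-\kappa\eta t/2),
\]
because $8\exp(2)<60$. Substituting into \eqref{expand} gives
\[
\Ex|U|^{2\ell}\le\big(\beta+M\exp(-\eta t/2)\big)^{2\ell}.\tag*{$\square$}
\]

\end{document}
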